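\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\odd}{\operatorname{odd}}

\title{Optimal path decompositions of sparse random graphs\\ via Lov\'asz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Write $\odd(G)$ for the number of vertices of odd degree in a graph $G$.
Lin and Yang recently settled a conjecture of Glock, K\"uhn and Osthus by
showing that, for $p=o(1)$ and $np/\log n\to\infty$, the edges of
$G\sim G(n,p)$ can with high probability be partitioned into $\odd(G)/2$
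paths. We give a short proof, valid whenever $C\log n/n\le p\le c$, where
$c$ and $C$ are absolute constants. It consists of a greedy linking procedure
and two applications of Lov\'asz's classical theorem on paths and cycles.
The only other tools are Hall's theorem and the Chernoff bounds.
\end{abstract}

\section{Introduction}

How few paths, or how few cycles, are needed to partition the edges of a graph?
Questions of this kind have guided the study of graph decompositions since
the 1960s.

By a \emph{decomposition} of a graph $G$ we mean a family of subgraphs, each
with at least one edge, in which every edge of $G$ occurs exactly once. We
write $\odd(G)$ for the number of vertices of odd degree. In a decomposition
into paths, some path has to stop at each of these vertices, so at least
$\odd(G)/2$ paths are needed.

According to a conjecture of Gallai, $\lceil n/2\rceil$ paths suffice for any
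connected $n$-vertex graph. Lov\'asz~\cite{Lovasz68} showed that
$\lfloor n/2\rfloor$ pieces always suffice if cycles are allowed as well as
paths. It follows that the bound $\odd(G)/2$ is attained when all degrees are
odd. The companion conjecture of Erd\H{o}s and Gallai asks for a decomposition
into $O(n)$ cycles and edges. After progress by Conlon, Fox and
Sudakov~\cite{CFS14} and by Buci\'c and Montgomery~\cite{BM24}, proofs were
recently given by Kim~\cite{Kim26} and by OpenAI~\cite{OpenAI26}.

More precise answers are available for random graphs. Kor\'andi, Krivelevich
and Sudakov~\cite{KKS15} found the asymptotic number of cycles and edges
needed to decompose $G(n,p)$ for most values of $p$. For constant $p\in(0,1)$,
Glock, K\"uhn and Osthus~\cite{GKO16} showed that the least number of paths
is typically $\max\{\odd(G)/2,\lceil\Delta(G)/2\rceil\}$. For smaller $p$ they
made the following prediction.

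\begin{conjecture}[Glock, K\"uhn and Osthus~\cite{GKO16}]\label{conj:GKO}
If $p=o(1)$ and $np/\log n\to\infty$, then with high probability
$G\sim G(n,p)$ decomposes into $\odd(G)/2$ paths.
\end{conjecture}

Lin and Yang~\cite{LY26} proved this conjecture. For $np\le n^{1/4}$ they pair
the edges at each vertex at random and apply the lopsided local lemma, using
spectral estimates for nonbacktracking walks. They reduce the remaining range
to the same pairing argument by means of the cycle decompositions
of~\cite{KKS15}. Those decompositions rest in turn on theorems about disjoint
paths~\cite{BFSU96} and about packing Hamilton cycles~\cite{KKO15} in random
graphs.

We give an elementary proof that uses none of these tools and treats all $p$
at once. It yields a slightly stronger statement.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, if $C\log n/n\le p\le c$, then
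with high probability $G\sim G(n,p)$ decomposes into exactly $\odd(G)/2$ paths.
\end{theorem}

Any $p$ as in Conjecture~\ref{conj:GKO} lies in this range for large $n$, so
Theorem~\ref{thm:main} contains the theorem of Lin and Yang.

The first ingredient of our proof is Lov\'asz's theorem, used as an absorber.
We set aside a set $U$ of about $n/50$ vertices and give each of them three
private neighbors of odd degree. Whatever graph is left over inside $U$,
Lov\'asz's theorem decomposes it optimally, provided that every vertex of $U$
keeps a pendant edge. It therefore suffices to cover the other edges by paths
with distinct odd endpoints, and for this we may use edges inside $U$ freely.
The second ingredient is a key lemma that finds such paths. We break the edges
to be covered into pieces of bounded length and insert the pieces, one at a
time, into $\lfloor n/100\rfloor$ growing paths. Each insertion costs two
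random edges inside $U$. A piece meets only $O(np)$ of the growing paths, so
when $p$ is small most of them are able to receive it.

Several of the techniques come from earlier work. Joining up the paths of a
Lov\'asz decomposition through a reserved part of the graph is an idea
of~\cite{CFS14}, developed further in~\cite{BM24}, and reserved random edges
are also used for linking in~\cite{KKS15}. Lin and Yang~\cite{LY26} attach
extra edges to move endpoints to distinct odd vertices, as we do. Covering all
edges outside a small vertex set is the cover-down step of iterative
absorption; see~\cite{BGKLMO20}. Finally, we reveal random edges only when
they are needed, as in the algorithms of Angluin and Valiant~\cite{AV79} and
the online sprinkling of Ferber and Vu~\cite{FV18}.

In Section~\ref{sec:prelim} we derive two consequences of Lov\'asz's theorem
and record the properties of $G(n,p)$ that we need. The key lemma is the
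subject of Section~\ref{sec:linking}. In Section~\ref{sec:main} we construct
the short pieces and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $d_H(v)$ for the degree of $v$ in $H$,
$\Delta(H)$ for the maximum degree, and $D(H)$ for the set of vertices of odd
degree. A \emph{leaf} is a vertex of degree one. The graph $H-F$ arises from
$H$ by deleting the edges that lie in $F$. We abbreviate ``with high
probability'', that is, with probability tending to one as $n\to\infty$,
to \emph{whp}.

\begin{theorem}[Lov\'asz~\cite{Lovasz68}]\label{thm:lovasz}
Every graph on $k$ vertices decomposes into at most $\lfloor k/2\rfloor$ paths
and cycles. In particular, a graph whose degrees are all odd has a
decomposition into paths in which each vertex is an endpoint of exactly one
path.
\end{theorem}

The second assertion follows from the first, since all $k$ vertices must be
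endpoints and there are at most $k$ endpoints in total.

\begin{lemma}\label{lem:leaves}
If every vertex of positive even degree in a graph $H$ is adjacent to a leaf,
then $H$ decomposes into $\odd(H)/2$ paths.
\end{lemma}
\begin{proof}
For each vertex $v$ of positive even degree, choose an adjacent leaf $v^*$.
Delete these leaves, which are distinct, and all isolated vertices. All
degrees are now odd, so we may apply Theorem~\ref{thm:lovasz}. For each $v$ as
above, prolong the path ending at $v$ by the edge $vv^*$. The endpoints of the
resulting paths are the vertices of $D(H)$, each occurring once.
\end{proof}

The first step of the next proof is an observation from~\cite{BM24}.

\begin{lemma}\label{lem:short}
Let $\ell$ be a positive integer, let $d>0$, and suppose that
$\Delta(H)\le2d$. Then $H$ decomposes into paths with at most $2\ell$ vertices
each, in such a way that no vertex is an endpoint of more than $2d/\ell+4$
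of them.
\end{lemma}
\begin{proof}
Attach a new leaf to each vertex of even degree, apply
Theorem~\ref{thm:lovasz}, and delete the new leaves again. This decomposes $H$
into paths so that each vertex is an endpoint of at most two of them.

Divide the internal vertices of each path into consecutive blocks of size
$\ell$, leaving fewer than $\ell$ vertices over at one end. A vertex lies in
at most $d$ blocks, so any $j$ blocks cover at least $j\ell/d$ vertices. By
Hall's theorem, applied with $\lceil d/\ell\rceil$ copies of each vertex, we
can choose a vertex from every block so that no vertex is chosen more than
$\lceil d/\ell\rceil$ times. Cut each path at the vertices chosen from its
blocks. Every piece has at most $2(\ell-1)$ internal vertices, and every
vertex is an endpoint of at most $2+2\lceil d/\ell\rceil$ pieces.
\end{proof}

From now on $n$ is large and $d=np$ satisfies
\begin{equation}\label{eq:range}
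 10^{8}\log n\le d\le10^{-12}n;
\end{equation}
we make no attempt to optimize the constants. For a binomial random variable
$Y$, the Chernoff bounds~\cite[Theorem~2.1]{JLR00} give
\[
 \Pr(Y\le\nu/2)\le e^{-\nu/8}\ \text{ if }\mathbb EY\ge\nu,
 \qquad
 \Pr(Y\ge2\nu)\le e^{-\nu/3}\ \text{ if }\mathbb EY\le\nu.
\]
We apply them $O(n)$ times, always with $\nu\ge10^{-6}d$. By~\eqref{eq:range},
each application has failure probability at most $n^{-2}$.

Let $m=\lfloor n/100\rfloor$, and fix a partition $V=U\cup W$ of the $n$
vertices with $|U|=2m$. For a graph $G$ on $V$, let $G_0$ be the spanning
subgraph formed by the edges with at least one end in $W$. Each vertex of $W$
has the same degree in $G_0$ as in $G$. We consider two kinds of subgraph of
$G_0$, both consisting of edges between $U$ and $W$.
\begin{itemize}
\item A \emph{reserve} is such a subgraph $F$ with $d_F(u)\le d/2000$ for all
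$u\in U$ and $d_F(w)\ge10^{-6}d$ for all $w\in W$.
\item A \emph{leaf system} is such a subgraph $M$ with $d_M(u)\ge3$ for all
$u\in U$, in which $w\in W$ has degree one if $d_{G_0}(w)$ is odd and degree
zero otherwise.
\end{itemize}
Note that every vertex of $W$ has even degree in $G_0-M$.

\begin{lemma}\label{lem:random}
Let $G\sim G(n,p)$. Whp $\Delta(G)\le2d$, and $G_0$ contains a reserve and a
leaf system.
\end{lemma}
\begin{proof}
The degree bound is immediate from the Chernoff bounds. Let $F$ contain each
edge of $G$ between $U$ and $W$ independently with probability $1/4000$.
Degrees in $F$ are binomial, with mean at most $d/4000$ in $U$ and at least
$2\cdot10^{-6}d$ in $W$. Hence $F$ is whp a reserve.

To find a leaf system we randomize parities across a bipartition, as
in~\cite[Claim~2.2]{KKS15}. Write $W=W_1\cup W_2$ with
$|W_1|=\lceil n/2\rceil$ and $|W_2|\ge n/3$, and let $G'$ consist of all edges
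of $G$ except those between $W_1$ and $W_2$. Given $G'$, the events
$w\in D(G)$ for $w\in W_1$ are independent. Each has probability
$\frac12(1\pm(1-2p)^{|W_2|})$, which is within $n^{-2}$ of $\frac12$. Coupling
each of them with a fair coin, we obtain a set $T\subseteq W_1$ that equals
$D(G)\cap W_1$ with probability at least $1-1/n$ and is uniformly distributed
for every value of $G'$. Thus $T$ is independent of $G'$, and in particular of
the edges between $U$ and $W_1$.

Whp $|T|\ge n/8$; condition on such a set $T$. For each $u\in U$ in turn,
reveal the edges from $u$ to $T$ and select three whose ends in $T$ have not
been selected before. At least $n/8-6m\ge n/16$ vertices of $T$ are available,
so each step fails with probability at most $n^{-2}$. Hence whp all steps
succeed and $T\subseteq D(G)$. Every vertex of $D(G)\cap W$ that was not
selected has an edge to $U$ in $F$. Adding one such edge for each of these
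vertices completes a leaf system.
\end{proof}

\section{Linking short paths}\label{sec:linking}

Given a leaf system $M$ of $G_0$, we call a decomposition of $G_0-M$ into
paths \emph{good} if every path has at most $10^8$ vertices, all endpoints lie
in $U$, and no vertex is an endpoint of more than $d/1000$ paths. The key
lemma uses the random edges inside $U$ to merge such a decomposition into
$m$ paths.

\begin{lemma}[Key Lemma]\label{lem:linking}
Fix a graph $G_0$ on $V$ with no edge inside $U$, a leaf system $M$ of $G_0$,
and a good decomposition $\mathcal S$ of $G_0-M$. Form $G$ by adding to $G_0$
each pair inside $U$ independently with probability $p$. With probability at
least $1-1/n$, either $\Delta(G)>2d$, or $G$ contains $m$ edge-disjoint paths
such that
\begin{enumerate}
\item[\rm(i)] the paths cover all edges of $G_0-M$;
\item[\rm(ii)] their $2m$ endpoints are distinct vertices of $D(G)$;
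\item[\rm(iii)] at each vertex of $U$, some edge of $M$ lies on none of them.
\end{enumerate}
\end{lemma}
\begin{proof}
We generate the edges inside $U$ while building the paths. Define $q\in(0,1)$
by $(1-q)^2=1-p$, so that $q\ge p/2$. Give each $x\in U$ its own sequence of
$2m-1$ coins, all independent and each showing heads with probability $q$. To
\emph{probe} an ordered pair $(x,z)$ of distinct vertices of $U$, we look at
the next coin of $x$ and make $xz$ an edge if it shows heads. Some pairs are
probed during the construction below, and all others after it has stopped,
successfully or not. Thus every ordered pair is probed exactly once. Each
probe uses a fresh coin, and the choice of the pair depends only on earlier
outcomes. The outcomes for the ordered pairs are therefore independent, and
$G$ has the required distribution.

Let $k=\lceil n/200\rceil$. Since $kq\ge d/400$, with probability at least
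$1-1/n$ every vertex of $U$ has more than $d/800$ heads among its first $k$
coins. We show that the construction succeeds whenever this holds and the
final graph satisfies $\Delta(G)\le2d$. Assume both from now on.

For each $u\in U$, fix two distinct neighbors $u^-,u^+$ of $u$ in $M$. These
are $4m$ distinct vertices of $D(G)\cap W$. Fix also distinct vertices
$u_1,\ldots,u_m\in U$. We insert the members of $\mathcal S$ one at a time,
maintaining edge-disjoint paths $P_1,\ldots,P_m$ and distinct vertices
$z_1,\ldots,z_m\in U$ with the following properties.
\begin{enumerate}
\item[(a)] The path $P_i$ runs from $u_i^-$ to $z_i^+$. Its first edge is
$u_i^-u_i$ and its last edge is $z_iz_i^+$.
\item[(b)] The remaining edges of $P_1,\ldots,P_m$ are the edges of the
members of $\mathcal S$ inserted so far, together with some edges inside $U$.
\end{enumerate}
Initially $z_i=u_i$ and $P_i=u_i^-u_iu_i^+$. Once all of $\mathcal S$ has been
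inserted, (a) and (b) imply (i)--(iii), where (iii) uses $d_M(u)\ge3$.

Call a pair of vertices \emph{free} if it is not an edge of any current path
$P_i$. For $x\in U$ and $A\subseteq U\setminus\{x\}$, a \emph{search from $x$
in $A$} probes, one by one, the unprobed pairs $(x,z)$ such that $z\in A$ and
$xz$ is free. It stops at the first head, which yields a free edge from $x$
to $A$. If there is no head, the search fails and the construction stops. All
probes during the construction are made in searches. To insert a member of
$\mathcal S$ we search once from each of its endpoints, so there are at most
$d/1000$ searches from any vertex.

\begin{claim}\label{clm:search}
A search in a set $A$ with $|A|\ge n/150$ does not fail.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:search}]
Suppose that a search from $x$ in $A$ fails. At most $2d$ pairs at $x$ are not
free, so at least $|A|-2d\ge k$ pairs $(x,z)$ have been probed, in this search
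or earlier. Hence more than $d/800$ coins of $x$ have shown heads. Each of
these heads ended a different search from $x$, a contradiction.
\end{proof}

Let $S\in\mathcal S$ be the next path to be inserted, with endpoints $x$
and $y$. Put
\[
 A=\{z_i:\ P_i\text{ is vertex-disjoint from }S
          \text{ and has at most }n/1000\text{ edges}\}.
\]
Each vertex of $S$ lies on at most $2d$ of the paths $P_i$. As $G$ has at most
$dn$ edges, at most $1000d$ of the paths have more than $n/1000$ edges.
By~\eqref{eq:range},
\[
 |A|\ge m-2\cdot10^8d-1000d\ge n/150.
\]
A search from $x$ in $A$ therefore finds a free edge $xz_i$. Let $Q$ be the
path that follows $P_i$ from $u_i^-$ to $z_i$, takes the edge $z_ix$, and then
follows $S$ to $y$. Now put
\[
 A'=\{z\in U\setminus\{z_1,\ldots,z_m\}:\ z,z^+\notin V(Q)\}.
\]
Each vertex of $Q$ excludes at most one $z$, so
\[
 |A'|\ge m-|V(Q)|\ge m-n/1000-10^8\ge n/150.
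\]
A search from $y$ in $A'$ finds a free edge $yz$. Replace $P_i$ by the path
obtained from $Q$ by appending $yz$ and $zz^+$, and replace $z_i$ by $z$. The
new edges $z_ix$ and $yz$ were free by the definition of a search. The edges
of $S$ and the edge $zz^+$ were free by (a) and (b), since $z$ was not among
$z_1,\ldots,z_m$. Thus the paths remain edge-disjoint, the vertices
$z_1,\ldots,z_m$ remain distinct, and (a) and (b) continue to hold.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to supply the key lemma with a good decomposition and to deal with
the edges that it leaves uncovered.

\begin{lemma}\label{lem:good}
If $\Delta(G_0)\le2d$ and $G_0$ contains a reserve $F$ and a leaf system $M$,
then $G_0-M$ has a good decomposition.
\end{lemma}
\begin{proof}
Let $\ell=10^7$ and $t=2d/\ell+4$. By Lemma~\ref{lem:short}, the graph
$G_0-M-F$ decomposes into paths with at most $2\ell$ vertices each, so that no
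vertex is an endpoint of more than $t$ paths.

Treat the ends of these paths one at a time. Whenever a path ends at a vertex
$w\in W$, prolong it by an unused edge of $F-M$ from $w$ to a vertex of $U$
outside the path. Of the edges of $F$ at $w$, at most one lies in $M$, at most
$t$ have been used, and at most $2\ell+1$ lead back to the path. Since
$t+2\ell+2<10^{-6}d$, a suitable edge exists.

Now no path ends in $W$. Every $w\in W$ has even degree in $G_0-M$, so it is
incident with an even number of unused edges of $F-M$. Pair these edges up
into paths $uwu'$ with $u,u'\in U$. We have decomposed $G_0-M$ into paths with
at most $2\ell+2\le10^8$ vertices and with all endpoints in $U$. A vertex
$u\in U$ is an endpoint of at most $t+d_F(u)\le d/1000$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=10^8$ and $c=10^{-12}$, so that \eqref{eq:range} holds. By
Lemmas~\ref{lem:random} and~\ref{lem:good}, whp $G_0$ has a leaf system $M$
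for which $G_0-M$ has a good decomposition. This is a property of $G_0$ alone,
and the edges inside $U$ are independent of $G_0$. We may therefore condition
on $G_0$ and apply Lemma~\ref{lem:linking}. Since also $\Delta(G)\le2d$ whp,
we find that whp $G$ contains edge-disjoint paths $P_1,\ldots,P_m$
satisfying (i)--(iii).

Let $R=G-(P_1\cup\dots\cup P_m)$. By (i), every edge of $R$ lies in $M$ or
inside $U$, so each vertex of $W$ has degree at most one in $R$. By (iii),
each vertex of $U$ has a neighbor in $W$ in the graph $R$, and this neighbor
is a leaf of $R$. Hence Lemma~\ref{lem:leaves} decomposes $R$ into $\odd(R)/2$
paths. By (ii), $\odd(R)=\odd(G)-2m$. Together with $P_1,\ldots,P_m$, we have
decomposed $G$ into
\[
 m+\frac{\odd(G)-2m}{2}=\frac{\odd(G)}2
\]
paths.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AV79}
D.~Angluin and L.~G. Valiant,
Fast probabilistic algorithms for Hamiltonian circuits and matchings,
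\emph{J. Comput. System Sci.} 18 (1979), 155--193.

\bibitem{BGKLMO20}
B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus,
Minimalist designs,
\emph{Random Structures Algorithms} 57 (2020), 47--63.

\bibitem{BFSU96}
A.~Z. Broder, A.~M. Frieze, S.~Suen and E.~Upfal,
An efficient algorithm for the vertex-disjoint paths problem in random graphs,
in \emph{Proc. 7th ACM--SIAM Symposium on Discrete Algorithms}, 1996, 261--268.

\bibitem{BM24}
M.~Buci\'c and R.~Montgomery,
Towards the Erd\H{o}s--Gallai cycle decomposition conjecture,
\emph{Adv. Math.} 437 (2024), 109434.

\bibitem{CFS14}
D.~Conlon, J.~Fox and B.~Sudakov,
Cycle packing,
\emph{Random Structures Algorithms} 45 (2014), 608--626.

\bibitem{FV18}
A.~Ferber and V.~Vu,
Packing perfect matchings in random hypergraphs,
\emph{Random Structures Algorithms} 52 (2018), 367--378.

\bibitem{GKO16}
S.~Glock, D.~K\"uhn and D.~Osthus,
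Optimal path and cycle decompositions of dense quasirandom graphs,
\emph{J. Combin. Theory Ser. B} 118 (2016), 88--108.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski,
\emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{Kim26}
J.~Kim,
A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture,
arXiv:2610.07840, 2026.

\bibitem{KKO15}
F.~Knox, D.~K\"uhn and D.~Osthus,
Edge-disjoint Hamilton cycles in random graphs,
\emph{Random Structures Algorithms} 46 (2015), 397--445.

\bibitem{KKS15}
D.~Kor\'andi, M.~Krivelevich and B.~Sudakov,
Decomposing random graphs into few cycles and edges,
\emph{Combin. Probab. Comput.} 24 (2015), 857--872.

\bibitem{LY26}
J.~Lin and H.~Yang,
Optimal path decompositions of sparse random graphs,
arXiv:2610.37173, 2026.

\bibitem{Lovasz68}
L.~Lov\'asz,
On covering of graphs,
in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)},
Academic Press, New York, 1968, 231--236.

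\bibitem{OpenAI26}
OpenAI,
A linear cycle-and-edge decomposition of every graph,
preprint, \url{https://github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
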